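\documentclass[aps,prd,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\fb}{\mathsf{b}}
\allowdisplaybreaks

\begin{document}

\title{Causal Dehnen-type dark matter wormholes in the weakly coupled $f(\mathcal R,\mathcal L_m,\mathcal T)$ action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known non-exotic wormholes of the linear model $f=R+\eta L_m+\chi T$ need couplings large enough to reverse the sign of the effective gravitational constant. We show that this requirement comes from discarding the second metric derivative of the matter Lagrangian. Keeping that term, we construct exact traversable wormholes for every $0<|\eps|\le1/5$, where $\eps=\chi/(16\pi+\eta)$. They are smooth, have two asymptotically flat ends of positive mass, and carry exactly a Dehnen density. Their matter is an elastic medium with subluminal sound that obeys the null, weak, strong and dominant energy conditions everywhere. They are linearly stable against spherical perturbations. We also find the optimal bound on the violation of null convergence that causal matter can produce. It limits the flare-out of a throat to about $2\eps^2$, an order that our solutions reach. The total source still violates the null energy condition, and non-spherical stability is left open.
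\end{abstract}

\maketitle

\textbf{Introduction:}
A traversable wormhole joins two distant regions through a throat that defocuses light. In general relativity this requires matter violating the null energy condition (NEC) \cite{MT}. Theories that couple matter to geometry, such as $f(\mathcal R,\mathcal L_m,\mathcal T)$ gravity \cite{HH}, raise the possibility that the coupling does the defocusing while the matter stays ordinary.

Dark matter is a natural candidate for the material around the throat, and the Dehnen family \cite{Dehnen} describes both cored and cusped halos. Errehymy et al.\ \cite{E} used this family in the model $f=R+\eta L_m+\chi T$ with a constant redshift function. They reported that the radial NEC holds at the throat for inner slopes $\sigma>1.44$, and assessed stability through force balance. Their field equations, however, give
\begin{equation}\label{nogo}
(\rho+P_r)\big|_{r_0}=\frac{\hat\psi'(r_0)-1}{\kappa r_0^2},\qquad \kappa=8\pi+\frac\eta2+\chi ,
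\end{equation}
where $\hat\psi$ is the shape function and $r_0$ the throat radius. Their $\kappa$ is positive, so the NEC holds only when the flare-out condition $\hat\psi'(r_0)<1$ fails.

The known remedy is to take $\kappa<0$. Rosa and Kull \cite{RK} satisfied all energy conditions in this way in linear $f(R,T)$ gravity, and Moraes, Agrawal and Mishra \cite{MAM} used the same branch in the present model. Banerjee et al.\ \cite{BTIM} recently classified the constant-redshift non-exotic wormholes of the teleparallel analogue. These also need the reversed sign, their mass is zero, and their stability is open. None of these solutions survives at weak coupling.

All of this work omits the term $\partial^2L_m/\partial g\,\partial g$ from the field equations. For perfect fluids the term is known to be nonzero and to depend on the sound speed \cite{Avelino,BA}. For an anisotropic medium it is a trace of the elasticity tensor, and we show that it can hold a throat open at arbitrarily weak coupling. Throughout we assume
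\begin{equation}\label{range}
16\pi+\eta>0,\qquad \eps=\frac{\chi}{16\pi+\eta},\qquad 0<|\eps|\le\frac15 .
\end{equation}
Then $\kappa=(8\pi+\eta/2)(1+2\eps)>0$. The values $\eta=0.5$, $\chi=0.9$ of Ref.~\cite{E} give $\eps\simeq0.0177$. We prove two results.

\emph{Result 1.} Fix $\sigma\in[0,3]$ and lengths $r_s,r_*>0$ with $r_*\ge(3-\sigma)r_s$. There is $c_0>0$, independent of $\eps$, such that for every $0<H_0\le c_0\eps^2$ the metric \eqref{metric} and the matter law \eqref{law} solve the full field equations and have the following properties.
\begin{itemize}
\item[(i)] The spacetime is a smooth traversable wormhole with two asymptotically flat ends of positive mass. Its flare-out $1-\hat\psi'(r_0)$ is of order $H_0$, and its density is exactly the Dehnen profile \eqref{dehnen}.
\item[(ii)] Everywhere, $\rho>|P_r|$, $\rho>|P_t|$ and $\rho+P_r+2P_t>0$, and all sound speeds of the medium lie strictly between $0$ and $1$.
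\item[(iii)] Smooth, spatially compact, spherical linear perturbations remain bounded for all time.
\end{itemize}

\emph{Result 2.} Let a causal elastic medium with four-velocity $u$ obey the dominant energy condition (DEC). Then, with no symmetry assumed, every unit vector $e\perp u$ satisfies
\begin{equation}\label{bound}
G(u+e,u+e)\ge-\Gamma\,G(u,u),\qquad
\Gamma=\frac{4\eps^2}{1+3\eps+\sqrt{(1+3\eps)^2-8\eps^3}} ,
\end{equation}
where $G$ is the Einstein tensor. The constant is optimal. In particular, every static spherical throat has $\hat\psi'(r_0)\ge1/(1+\Gamma)$.\\

\textbf{The $f(\mathcal R,\mathcal L_m,\mathcal T)$ gravity with an elastic source:}
The action is \cite{HH}
\begin{equation}
S=\frac1{16\pi}\int(R+\eta L_m+\chi T)\sqrt{-g}\,d^4x+\int L_m\sqrt{-g}\,d^4x .
\end{equation}
To vary $T$ we must know how $L_m$ depends on the metric, so we use the standard Lagrangian description of an elastic medium \cite{CQ,BS}. Three scalars $X^A$ label the particles, the matrix $B^{AB}=g^{\mu\nu}\partial_\mu X^A\partial_\nu X^B$ is positive definite, and $L_m=-\rho(X,B)$.

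At any point we choose the frame of labels so that $B=I$. The gradients of the labels then form an orthonormal triad $e_i$ orthogonal to $u$. Define
\begin{equation}
W_{ij}=2\frac{\partial\rho}{\partial B^{ij}},\qquad
A_{ijkl}=-4\frac{\partial^2\rho}{\partial B^{ij}\partial B^{kl}} .
\end{equation}
The stress tensor has $T(u,u)=\rho$, $T(u,e_i)=0$ and $T_{ij}=W_{ij}-\rho\delta_{ij}$. Thus the eigenvalues of $W$ are $w_i=\rho+P_i$, and $T=2B\cdot\partial_B\rho-4\rho$.

A displacement $\delta X^i=\pi_i$ gives $\delta B^{ij}=\partial_i\pi_j+\partial_j\pi_i+\partial_\mu\pi_i\partial^\mu\pi_j$. The principal part of $L_m$ is therefore
\[
\tfrac12W_{ij}(\dot\pi_i\dot\pi_j-\partial_k\pi_i\partial_k\pi_j)+\tfrac12A_{ijkl}\partial_j\pi_i\partial_l\pi_k .
\]
We call the medium \emph{causal} if its kinetic energy is non-negative and its squared sound speeds lie in $[0,1]$. This means
\begin{equation}\label{causal}
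0\le A_{ijkl}v_i\xi_jv_k\xi_l\le W(v,v)|\xi|^2
\end{equation}
for all polarizations $v$ and directions $\xi$.

Multiplying $L_m$ by a positive constant changes neither the energy conditions nor the sound speeds, so we absorb the factor $8\pi+\eta/2$ into it. The action becomes $(16\pi)^{-1}\int(R-2\tilde\rho)\sqrt{-g}\,d^4x$, with
\begin{equation}\label{total}
\tilde\rho=\rho-\eps T=(1+4\eps-2\eps B\cdot\partial_B)\rho .
\end{equation}
That a linear trace term can be absorbed in this way was stressed by Fisher and Carlson \cite{FC}. Varying the metric gives $G(u,u)=\tilde\rho$, $G(u,e_i)=0$ and $G_{ij}=\tilde W_{ij}-\tilde\rho\delta_{ij}$, where
\begin{equation}\label{field}
\tilde\rho=(1+4\eps)\rho-\eps\tr W,\qquad
\tilde W_{ij}=(1+2\eps)W_{ij}+\eps A_{ijkk}.
\end{equation}
The equations for $X^A$ follow from the Bianchi identity, because $dX$ has rank three.

In the original normalization these equations read
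\[
G_{\mu\nu}=\kappa T_{\mu\nu}+\tfrac\chi2(2\rho+T)g_{\mu\nu}+\chi\tau_{\mu\nu},\qquad \tau_{ij}=\tfrac12A_{ijkk}.
\]
Dropping $\tau_{\mu\nu}$ gives the equations of Ref.~\cite{E}. For a perfect fluid with sound speed $c_s\le1$, restoring it gives $\tilde W=(1+\eps-3\eps c_s^2)W\ge0$, so anisotropy is essential.

For the static metric $-N^2dt^2+dr^2/F+r^2d\Omega^2$, with $N=e^\Phi$ and $F=1-\hat\psi/r$, the field equations are
\begin{gather}
\tilde\rho=\frac{\hat\psi'}{r^2},\qquad
\tilde w_r=-\frac{N^2}{r}\Big(\frac F{N^2}\Big)',\nonumber\\
r^2\tilde w_t=1+r^2F\Big(\Phi''+\Phi'^2+\frac{\Phi'}r-\frac1{r^2}\Big)+\frac{r^2F'}2\Big(\Phi'-\frac1r\Big).\label{static}
\end{gather}

\textbf{Specific solutions with a Dehnen profile:}
We take $r_*$ as the unit of length and write
\begin{equation}\label{dehnen}
\rho=\rho_sx^{-\sigma}(1+x)^{\sigma-4},\qquad x=\frac r{r_s},\qquad p=\frac{4-\sigma}{1+x},\qquad s=\frac x{1+x}.
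\end{equation}
The logarithmic slope is $\gamma=-r\rho'/\rho=4-p$. For $r\ge1$ we have $0<p\le1$ and $ps\le p(1-p/4)\le3/4$. Set
\begin{equation}
\tilde\rho_0=(1+\eps p)\rho,\qquad K=(1+\eps p)\gamma+\eps ps,\qquad
Y_0=-\tfrac12r^3\tilde\rho_0'=\tfrac12r^2\rho K .
\end{equation}
Then $K\ge9/4$ and $rK'=ps[1+\eps(2p-3-2s)]\le3/2$. Hence
\begin{equation}\label{mono}
r\,(\ln r^2\tilde\rho_0)'=2-\frac K{1+\eps p}\le-\frac{13}{16},\qquad
r\,(\ln Y_0)'=2-\gamma+\frac{rK'}K\le-\frac13 .
\end{equation}
We fix $\rho_s$ by $\tilde\rho_0(1)=1$. Everything defined so far is smooth in $\eps$ on the compact interval $[-1/5,1/5]$, so all estimates below are uniform in $\eps$.

Now define
\begin{equation}
h=r-1-\int_1^r\bar r^2\tilde\rho_0\,d\bar r
=r-1-\Big[(1+\eps)\rho_sr_s^3\frac{s^{3-\sigma}}{3-\sigma}+\eps r^3\rho\Big]_1^r,\qquad H=\sqrt{r^3h}.
\end{equation}
For $\sigma=3$ the fraction is replaced by $\ln s$. We have $h(1)=h'(1)=0$, and $h''>0$ by \eqref{mono}. So $H$ is smooth on $[1,\infty)$, with $H(1)=0$ and $H'>0$. We write $n=H'(1)$. At infinity $H/r^2$ is smooth in $1/r$ and tends to $1$.

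For $H_0>0$, let $H(r_0)=H_0$ and $H=H_0\cosh\zeta$. Our metric is
\begin{equation}\label{metric}
ds^2=-\frac{H^2}{r^4}dt^2+\frac{r^4dr^2}{H^2-H_0^2}+r^2d\Omega^2
=-\frac{H_0^2\cosh^2\zeta}{r^4}dt^2+\frac{r^4}{H'^2}d\zeta^2+r^2d\Omega^2 .
\end{equation}
The second form is smooth and horizon-free for all $\zeta\in\mathbb R$. Both ends are asymptotically flat, with mass $M=\frac12(1+\int_1^\infty r^2\tilde\rho_0\,dr)>0$. The shape function is $\hat\psi=r-h+H_0^2/r^3$, and
\begin{equation}
1-\hat\psi'(r_0)=\frac{2H_0H'(r_0)}{r_0^3}=2nH_0\,[1+O(H_0)].
\end{equation}
For $H_0=0$ the metric is an extremal black hole of the $P_r=-\rho$ halo type studied in Ref.~\cite{KZ}. Opening a horizon into a throat follows an idea of Damour and Solodukhin \cite{DS}, and the long near-extremal throat resembles that of Ref.~\cite{MMP}.

Substituting \eqref{metric} into \eqref{static} gives
\begin{gather}
\tilde\rho=\tilde\rho_0-\frac{3H_0^2}{r^6},\qquad \tilde w_r=-2z,\qquad \tilde w_t=\frac Y{r^2},\nonumber\\
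z=\frac{H_0^2H'}{r^5H}>0,\qquad Y=Y_0-\frac{H_0^2J}{r^4H},\qquad J=r^2H''-5rH'+9H .\label{source}
\end{gather}
Here we used the identity
\begin{equation}\label{Y0}
r^4(Y_0-1)=r^2(HH''+H'^2)-8rHH'+9H^2,
\end{equation}
which follows from $H^2=r^3h$. Since $H\ge H_0$, on the whole wormhole
\begin{equation}\label{small}
z=O(H_0r^{-6}),\qquad Y-Y_0=O(H_0r^{-4}).
\end{equation}

Next we find a medium that produces this source. Let the index $1$ be radial and let $\perp$ denote the tangential block. Put $\mu=\eps/(1+3\eps)$. Regarding $A$ as a quadratic form on symmetric matrices $E$, take
\begin{align}
W&=2zI+\alpha\diag(\mu^2,1,1)+(\beta_++\beta_-)\diag(0,1,1),\nonumber\\
A(E,E)&=z\,[2\tr E^2-(\tr E)^2]+\alpha(\tr E_\perp-\mu E_{11})^2+\beta_+(\tr E_\perp)^2-4\beta_-\det E_\perp .\label{medium}
\end{align}
With $\rho$ given by \eqref{dehnen}, Eqs.~\eqref{field} and \eqref{source} become
\begin{align}
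-2z&=(2+3\eps)z-\eps\mu\alpha,\nonumber\\
w_r+2w_t&=\gamma\rho+\frac{3H_0^2}{\eps r^6},\label{linear}\\
\frac Y{r^2}&=(1+2\eps)w_t+\eps\,[(2-\mu)\alpha-z+2(\beta_+-\beta_-)],\nonumber
\end{align}
where $w_r=2z+\mu^2\alpha$ and $w_t=2z+\alpha+\beta_++\beta_-$. These equations determine in turn $\alpha$, $\beta_++\beta_-$ and $\beta_+-\beta_-$ as smooth functions on the wormhole.

It remains to give a Lagrangian with these derivatives. Label the particles by $(X,\Theta)\in\mathbb R\times S^2$. In equilibrium, $X$ is the signed proper distance $\ell$ from the throat and $\Theta$ is the angular position. Take the components of $B$ in an orthonormal frame of $dX^2+r(X)^2d\Omega^2$, and put $E=B-I$. Let $\rho_D(X)$ denote the profile \eqref{dehnen}, and regard $W$ and $A$ as functions of $X$. We define
\begin{equation}\label{law}
\rho(X,B)=\rho_D+\tfrac12W\cdot E-\tfrac18A(E,E)
-\frac1{16\eps}\int_{3/\tr B}^1\varsigma^{-\frac{1+4\eps}{2\eps}}A(\varsigma B-I,\varsigma B-I)\frac{d\varsigma}\varsigma .
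\end{equation}
This expression is smooth and invariant under rotations of the tangential frame. The last term is $O(|E|^3)$, so the equilibrium values of $\rho$, $W$ and $A$ are the required ones. The field equations therefore hold, which proves part (i).

The last term in \eqref{law} simplifies the dynamics. The operator in \eqref{total} maps it to $\frac18A(E,E)$. The same operator maps the first three terms to
\[
(1+4\eps)\rho_D-\eps\tr W+\tfrac12\tilde W\cdot E-\tfrac18A(E,E).
\]
So $\tilde\rho$ is exactly affine in $B$, also away from equilibrium:
\begin{equation}\label{sigma}
\tilde\rho=V(X)-z(X)(\nabla X)^2+\tfrac12Y(X)|\nabla\Theta|^2 .
\end{equation}
Here $V$ is the equilibrium value of $\tilde\rho+z-Y/r^2$. For small $H_0$ we have $Y>0$, so this is a sigma model with a non-degenerate target metric. In harmonic gauge the coupled equations are wave equations whose only characteristic cone is the light cone.\\

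\textbf{Stability criteria:}
Force balance holds automatically, since it is the static equation for $X$. To decide stability we need the time-dependent equations. We use the gauge $X=\ell$, with metric $-e^{2\Phi}dt^2+e^{2\Lambda}d\ell^2+r^2d\Omega^2$. This gauge is regular at the throat and includes changes of its radius. Bronnikov and Ibadov \cite{BI}, following Ref.~\cite{CPS}, used it for a single scalar field.

From here through Eq.~\eqref{master0}, a prime means $\partial_\ell$ and $\partial=e^{-\Lambda}\partial_\ell$. Up to terms quadratic in time derivatives, two Einstein equations and the equation for $X$ read
\begin{gather*}
1-(\partial r)^2-2r\,\partial^2r=r^2(V-ze^{-2\Lambda})+Y,\\
1-(\partial r)^2-2r\,\partial r\,\partial\Phi+2re^{-2\Phi}\ddot r=r^2(V+ze^{-2\Lambda})+Y,\\
e^{-2\Lambda}\big[z'+2z(\Phi'-\Lambda'+2r'/r)\big]+V'+Y'/r^2=0 .
\end{gather*}
The background has $\Lambda=0$, and satisfies $r''-\Phi'r'=rz$ and $N''/N+\Phi'r'/r+r''/r=z-V$.

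Write $\delta r=Ny$. The first equation linearizes to $[rN(r'\delta\Lambda-Ny')]'=0$. For spatially compact perturbations this gives
\begin{equation}\label{constraint}
r'\delta\Lambda=Ny',
\end{equation}
and in particular $y'=0$ at the throat. The other two equations then give
\begin{align*}
\ddot y/N&=\big[\Phi'^2+(1-r'^2-Y)/r^2\big]Ny+r'\delta\Phi'-r''\delta\Lambda,\\
\delta\Phi'&=\delta\Lambda'+\big(z'/z+2\Phi'+4r'/r\big)\delta\Lambda-2(Ny/r)'+Y'Ny/(zr^3).
\end{align*}
Eliminating $\delta\Phi'$ and $\delta\Lambda$, we obtain
\begin{equation}\label{master0}
\ddot y+\mathcal Vy=\frac{N^2}P(Py')',\qquad P=\frac{N^3r^2z}{r'^2},\qquad
\mathcal V=N^2\Big[\frac{Y-1}{r^2}-\Big(\Phi'-\frac{r'}r\Big)^2-\frac{r'Y'}{zr^3}\Big].
\end{equation}

Primes now mean $d/dr$ again. On the background \eqref{metric}, Eqs.~\eqref{source} and \eqref{Y0} turn this into
\begin{gather}
\ddot y+\mathcal Vy=\frac{\sinh^2\zeta}r\,\partial_\zeta(\Pi\,\partial_\zeta y),\qquad
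\Pi=\frac{H_0^2H'^2}{r^7}\coth^2\zeta,\label{master}\\
\mathcal V=H^3C_1+H_0^2C_2-\frac{H^3(H^2-H_0^2)}{H_0^2H'r^6}\,Y',\label{pot}
\end{gather}
where $C_1=(rH''-2H')/r^9$ and $C_2=(rH'^2-HH'-rHH'')/r^9$. Put $\lambda=\mathcal V(r_0)=n^2H_0^2[1+O(H_0)]$.

We first show that, for small $H_0$,
\begin{equation}\label{min}
\mathcal V>\lambda\quad\text{for all }\zeta\ne0 .
\end{equation}
Let $k=-Y_0'(1)$, which is positive by \eqref{mono}. Differentiating \eqref{Y0} at $r=1$ gives $3nH''(1)=10n^2-k$. Therefore
\[
C_1(1)=\frac{4n^2-k}{3n},\qquad C_2'(1)=-\frac{17n^2+k}3,\qquad J(1)=-\frac{5n^2+k}{3n}.
\]
With $q=H/H_0\ge1$ and $H$ small, we have $-Y'=k+(5n^2+k)/(3q^2)+O(H)$. Inserting these values in \eqref{pot} yields
\begin{equation}\label{expand}
\frac{n(\mathcal V-\lambda)}{H_0^3}=(q-1)\Big[\frac{n^2}3(9q^2+9q-13)+k\Big(q^4+q^3-\frac23\Big)\Big]+O(H)\,q^3(q^2-1).
\end{equation}
The explicit part is at least $\frac23k\,q^3(q^2-1)$. So \eqref{min} holds for $H\le H_1$, with some $H_1>0$ independent of $H_0$.

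For $H\ge H_1$ we have $Y'=Y_0'+O(H_0^2r^{-5})$, and \eqref{mono} bounds $-r^3Y_0'$ below by a positive constant. The last term of \eqref{pot} then exceeds a positive constant times $H_0^{-2}$, while the first two terms stay bounded. This proves \eqref{min}.

This does not yet prove stability, because the weight $r/\sinh^2\zeta$ is not integrable at the throat. We handle it with an indefinite inner product, using a standard argument for forms with one negative direction \cite{Bognar}. Consider smooth, compactly supported functions with vanishing $\zeta$-derivative at $\zeta=0$, and define
\begin{equation}
\fm(y,v)=\int\coth\zeta\;\partial_\zeta(ryv)\,d\zeta,\qquad
\fb(y,v)=\int\Big[\Pi\,\partial_\zeta y\,\partial_\zeta v+\frac{r(\mathcal V-\lambda)}{\sinh^2\zeta}\,yv\Big]d\zeta .
\end{equation}
Both integrands are smooth. We write $\fm(y)=\fm(y,y)$ and $\fb(y)=\fb(y,y)$. By \eqref{min}, $\fb$ is positive definite. If $y(0)=0$, then $\fm(y)=\int ry^2\sinh^{-2}\zeta\,d\zeta\ge0$.

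For a solution of \eqref{master}, the function $Dy=-\ddot y-\lambda y$ belongs to the same class, and
\begin{equation}\label{green}
\fm(Dy,v)=\fb(y,v).
\end{equation}
To see this, integrate by parts on $|\zeta|>\delta$. The boundary terms add up to a smooth even function of $\delta$ divided by $\delta$, so they have the form $C/\delta+O(\delta)$. Both integrals converge as $\delta\to0$, which forces $C=0$.

Applying \eqref{green} to $\dot y$ with $v=Dy$ shows that
\begin{equation}
\mathcal E=\fb(\dot y)+\lambda\,\fb(y)+\fm(Dy)
\end{equation}
is conserved. Only the last term can be negative.

To control it, take $y_0=\Upsilon(\zeta/L)$, where $\Upsilon$ is a fixed smooth even cutoff equal to $1$ on $[-1,1]$. Let $H_0\to0$ at fixed $L\ge1$. On the support of $y_0$ we have $r\to1$ and $\Pi/\lambda\to\coth^2\zeta$, and \eqref{expand} gives $(\mathcal V-\lambda)/\lambda=O(H_0)\sinh^2\zeta$. Hence
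\[
\frac{\fb(y_0)}\lambda\to\int\coth^2\zeta\,(\partial_\zeta y_0)^2d\zeta=O(1/L),\qquad
\fm(y_0)\to\int\coth\zeta\;\partial_\zeta(y_0^2)\,d\zeta .
\]
The second limit tends to $-2$ as $L\to\infty$. Choosing $L$ large and then $H_0$ small, we obtain $\fm(y_0)<0$ and $\fb(y_0)\le\frac\lambda2|\fm(y_0)|$.

Suppose now that $\fm(Dy)<0$. The quadratic polynomial $a\mapsto\fm(Dy-ay_0)$ has a negative leading coefficient. It is non-negative at $a=Dy(0)$, so its discriminant is non-negative. With \eqref{green} and the Cauchy--Schwarz inequality for $\fb$, this gives
\[
|\fm(Dy)|\,|\fm(y_0)|\le\fm(Dy,y_0)^2=\fb(y,y_0)^2\le\fb(y)\,\fb(y_0).
\]
Thus $\fm(Dy)\ge-\frac\lambda2\fb(y)$ in every case, and at all times
\begin{equation}
\fb(\dot y)+\tfrac\lambda2\,\fb(y)\le\mathcal E .
\end{equation}
The form $\fb$ controls the local $H^1$ norm of $y$. So $\delta r$ is bounded uniformly in time on every compact region, including the throat. By \eqref{constraint}, $\fb$ also bounds the strain norm $\int Nr^2z\,\delta\Lambda^2d\ell$. This proves part (iii).\\

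\textbf{Exotic matter, causality, and their influence on wormhole geometry:}
We now verify part (ii). Let $H_0\le c_0\eps^2$ with $c_0\le1$. The first of Eqs.~\eqref{linear} gives
\[
\alpha=\frac{(4+3\eps)(1+3\eps)}{\eps^2}\,z>0 .
\]
By \eqref{small}, $\alpha=O(c_0r^{-6})$ and $0<w_r=O(H_0r^{-6})$. The second equation gives $w_t=\frac12\gamma\rho+O(H_0r^{-6})$. The third, with $Y_0/r^2=\frac12\rho K$, then gives
\begin{equation}
\beta_+=\tfrac18p(\gamma+s)\rho+O(c_0r^{-6}),\qquad
\beta_-=\tfrac18(\gamma^2-ps)\rho+O(c_0r^{-6}).
\end{equation}
On $r\ge1$, both $r^4\rho$ and $r^5p\rho$ are bounded below by positive constants, and $3\le\gamma<4$. For small $c_0$ we therefore have, everywhere,
\begin{equation}
\beta_\pm>0,\qquad 0<w_r<2\rho,\qquad 0<w_t<2\rho,\qquad w_r+2w_t>2\rho .
\end{equation}
The last three statements are the strict null, weak, dominant and strong energy conditions.

For the sound speeds, Eq.~\eqref{medium} gives
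\[
A_{ijkl}v_i\xi_jv_k\xi_l=z|v|^2|\xi|^2+\alpha(v_\perp\cdot\xi_\perp-\mu v_1\xi_1)^2+\beta_+(v_\perp\cdot\xi_\perp)^2+\beta_-(v_\perp\wedge\xi_\perp)^2 .
\]
By the Cauchy--Schwarz inequality, this lies between $z|v|^2|\xi|^2$ and $[W(v,v)-z|v|^2]\,|\xi|^2$. Both inequalities in \eqref{causal} are thus strict at equilibrium, and by continuity also near it. This completes the proof of Result 1.

The mechanism is visible in the $\alpha$ term. The modulus linking radial to tangential strain can be as large as the geometric mean of $w_r$ and $w_t$. When $w_r\lesssim\eps^2w_t$, its contribution to $\tilde w_r$ outweighs $w_r$ itself. Result 2 states how far this can go.

To prove it, take any causal state and any orthonormal pair $e_1,e_2$. Write $a_i=A_{iiii}$ (no sum), $b_i=W_{ii}-a_i$, $c=A_{1122}$ and $d=A_{1212}$. By \eqref{causal}, $a_i$, $b_i$ and $d$ are non-negative. We claim that
\begin{align}
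2c-b_1&\le W_{11}/\nu+\nu W_{22}&&(\nu>0),\label{up}\\
2c-b_1&\ge-W_{11}/\nu-\nu W_{22}&&(0<\nu\le2/15).\label{low}
\end{align}
Averaging over the reflection $e_2\to-e_2$ preserves \eqref{causal} and these quantities. So we may assume $W_{12}=A_{1112}=A_{1222}=0$.

The left inequality in \eqref{causal}, with $v=(1,\sqrt\nu)$ and $\xi=(1,-\sqrt\nu)$, gives $2\nu c\le a_1+\nu^2a_2$. This implies \eqref{up}.

For \eqref{low}, put $\Sigma=W_{11}+\nu^2W_{22}+2\nu c$ and $\Delta=b_1+\nu^2b_2$. Use the left inequality with $v=\xi=(1,\sqrt\nu)$, and the right one with $v=(1,\nu)$, $\xi=(1,-1)$. They give
\[
\Sigma-\Delta+4\nu d\ge0,\qquad \Sigma+\Delta-(1-\nu)^2d\ge0 .
\]
Adding these with weights $(1+\nu)/2$ and $(1-\nu)/2$, we find
\[
\Sigma-\nu\Delta\ge\tfrac12\big[(1-\nu)^3-4\nu(1+\nu)\big]d .
\]
The right side is non-negative for $\nu\le2/15$. Hence $\Sigma\ge\nu b_1$, which is \eqref{low}.

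Now take $e_1=e$, set $\bar w=(W_{22}+W_{33})/2$, and choose $\nu=\Gamma/(2|\eps|)$. For $\eps>0$ the square root in \eqref{bound} is at least $1+2\eps$, so $\nu\le2\eps/(2+5\eps)\le2/15$. We apply \eqref{low} if $\eps>0$ and \eqref{up} if $\eps<0$, in both planes $(1,2)$ and $(1,3)$. Equation~\eqref{field} gives
\[
\tilde W_{11}=(1+3\eps)W_{11}+\eps(A_{1122}+A_{1133}-b_1)\ge\Big(1+3\eps-\frac{2\eps^2}\Gamma\Big)W_{11}-\frac\Gamma2\bar w .
\]
The DEC gives $\rho\ge\bar w/2$, so \eqref{field} also yields $\tilde\rho\ge\bar w/2-\eps W_{11}$. Therefore
\[
\tilde W_{11}\ge\Big(1+3\eps-\frac{2\eps^2}\Gamma-\eps\Gamma\Big)W_{11}-\Gamma\tilde\rho .
\]
The bracket vanishes for the value of $\Gamma$ in \eqref{bound}. Since $G(u+e,u+e)=\tilde W_{11}$ and $G(u,u)=\tilde\rho$, the bound follows.

Every step is an equality for the state
\[
W=2\rho\diag(\nu^2,1,1),\qquad A(E,E)=2\rho\,(\tr E_\perp-\nu\,\mathrm{sgn}(\eps)E_{11})^2 .
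\]
This state is causal and obeys the DEC, because $\nu\le1/2$. So $\Gamma$ cannot be lowered.

Finally, at a static spherical throat, $\tilde\rho=\hat\psi'/r_0^2$ and $\tilde w_r=(\hat\psi'-1)/r_0^2$. The bound then reads $\hat\psi'(r_0)\ge1/(1+\Gamma)$, which completes the proof of Result 2.\\

\textbf{Concluding remarks:}
With its full variational equations, the linear $f(\mathcal R,\mathcal L_m,\mathcal T)$ model admits Dehnen wormholes whose matter is causal and obeys all four energy conditions. The effective gravitational constant and the mass are positive. The coupling $\chi$ may have either sign and be arbitrarily small, and every inner slope $0\le\sigma\le3$ is allowed.

The cost of weak coupling is a slowly opening throat. Causality and the DEC require $1-\hat\psi'(r_0)\le\Gamma/(1+\Gamma)=2\eps^2+O(\eps^3)$, and our solutions with $H_0=c_0\eps^2$ reach this order. For the couplings of Ref.~\cite{E}, every such throat has $\hat\psi'(r_0)>0.9994$. The lapse at our throats is $H_0/r_0^2=O(\eps^2)$, so from outside they resemble extremal black holes.

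These results have limits. As in the earlier work, the energy conditions refer to the stress tensor of $L_m$. The total source has $\tilde w_r<0$, as it must at any flaring throat, so the radial mode of the coupled system has negative inertia. If $\tilde\rho$ is regarded as the physical matter, as advocated in Ref.~\cite{FC}, that matter is exotic. The law \eqref{law} is designed for the solution and depends on $\eps$. The halo is compact and has $P_r\simeq-\rho$, unlike collisionless dark matter. We have not computed $c_0$, nor shown that complete wormholes attain the exact constant $\Gamma$.

The Ellis--Bronnikov wormholes are radially unstable \cite{GGS}, and radially stable wormholes with explicitly exotic sources are known \cite{BLNS,BI}. Our proof gives radial stability together with non-exotic $L_m$ at weak coupling. It does not cover non-spherical or nonlinear perturbations, where the negative-inertia mode can exchange energy with ordinary waves \cite{DGNR}. Whether some choice of elastic law also controls those perturbations remains open.

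\end{document}
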